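\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}
\renewcommand{\phi}{\varphi}

\title{A short proof of the reduction theorem for stably projectionless simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong and Lin proved that a separable simple stably projectionless amenable \CA\ satisfying the UCT has generalized tracial rank one after tensoring with any infinite dimensional UHF-algebra. We give a short proof. One absorption lemma for the trace-kernel extension supplies the maps into the building blocks, the embeddings of the building blocks, and the orthogonal decomposition. The proof needs no stably projectionless model algebra, no stable uniqueness theorem and no bound on the nuclear dimension.
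\end{abstract}

\section{Introduction}

In the stably projectionless part of the Elliott program, the isomorphism theorem \cite{GL4} is proved for algebras which, after tensoring with UHF-algebras, can be tracially approximated by one dimensional building blocks. The reduction theorem of Gong and Lin (Theorem 6.13 of \cite{GL3}) says that this approximation is automatic. Precisely, let $A$ be a separable simple stably projectionless amenable \CA\ with continuous scale which has a tracial state and satisfies the Universal Coefficient Theorem (UCT). Then, for every infinite dimensional UHF-algebra $U$, the algebra $A\otimes U$ lies in the class ${\cal D}$ of Definition \ref{DD}. We give a new proof of this statement (Theorem \ref{Tmain}).

The proof in \cite{GL3} follows the unital one in \cite{EGLN}. It first constructs a simple inductive limit of building blocks with prescribed $K_0$-group, traces and pairing. Maps from $A$ into this model are obtained from the quasidiagonality theorem \cite{TWW}, by correcting $K$-theory and patching along intervals with a stable uniqueness theorem. Maps back into $A$ come from Cuntz semigroup techniques. Finite nuclear dimension \cite{CE} and an iteration of an argument of Winter \cite{W} then give the result for the universal UHF-algebra, and a separate argument passes to general $U$.

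Our proof has three steps.
\begin{enumerate}
\item We choose building blocks $D_n$ one at a time, with no connecting maps. A homomorphism from $A$ into their uniform tracial sequence algebra lifts to approximately multiplicative maps $\sigma_n:A\to D_n$, because an extension splits. This is the only use of the UCT for $A$.
\item The same lifting lemma embeds $D_n$ into $A$ in such a way that $\sigma_n(a)-a$ tends to zero in the uniform trace norm.
\item An explicit $(k+1)\times k$ isometry exhibits $k$ copies of $\sigma_n$ as an approximate direct summand of $k+1$ copies of $\id_A$. The complement has trace $1/(k+1)$. This finishes the proof for all $U$ at once.
\end{enumerate}
Apart from standard facts recalled in Section 2, there are two inputs. One is the absorption theorem of Elliott and Kucerovsky \cite{EK,Ga}. The other is the classification by traces of maps into uniform tracial sequence algebras \cite{CETW}. The latter concerns only the trace norm and involves neither $K$-theory nor the UCT. It rests on the partitions of unity of \cite{CETWW}, which \cite{GL3} also uses, through \cite{CE}.

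Several ideas are borrowed. Lifting through the trace-kernel extension by absorption and Ext is Schafhauser's method \cite{S1,S2}, developed further in \cite{CGSTW} and \cite{BG}. Lemmas \ref{Labs} and \ref{Llift} are versions of it for a sequence of possibly non-unital algebras. The dimension group in \ref{AF}, and the use of endpoint maps with a prescribed difference and a large common summand, come from Elliott's models \cite{E} as presented in Section 4 of \cite{GL3}. That a tracial factorization should give tracial approximation after UHF-stabilization is due to Matui and Sato \cite{MS} and to Winter \cite{W}. What we add is the use of the lifting method in both directions between $A$ and unconnected building blocks, and the isometry of Lemma \ref{Ldom}.

Recently Lin \cite{L26} has obtained, without the UCT, a tracial approximation by cones. There the two parts are not required to be orthogonal, as they are in the class ${\cal D}$, and we do not use that result. The paper \cite{GL3} also refines Elliott's range theorem. Our argument bypasses that refinement and does not reprove it.

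Section 2 fixes notation and states the results we quote. Section 3 contains the absorption lemma and its two consequences. In Section 4 we construct and embed the building blocks. The reduction theorem is proved in Section 5.

\section{Preliminaries}

\begin{df}\label{Dcomp}
Let $B$ be a \CA, with unitization $\tilde B$ and tracial state space $T(B)$. Each $\tau\in T(B)$ is extended to $\tilde B$ by $\tau(1)=1$, and to matrices as $\tau\otimes{\rm Tr}$. We write elements of $K_0(B)$ as $[e]-[1_k]$, where $e\in M_N(\tilde B)$ is a projection, $1_k$ is the standard scalar projection of rank $k$, and $e-1_k\in M_N(B)$. The pairing $\rho_B:K_0(B)\to\Aff(T(B))$ sends this element to $\tau\mapsto\tau(e)-k$.

For $x,y\in B_+$, put $d_\tau(x)=\lim_n\tau(x^{1/n})$ and write $x\lesssim y$ for Cuntz subequivalence. We use two facts from Section 2 of \cite{R92}. If $\|x-y\|<\ep$, then $(x-\ep)_+\lesssim y$. If $x\lesssim y$ and $\ep>0$, then $(x-\ep)_+=z^*z$ for some $z\in B$ with $zz^*\in\overline{yBy}$. We say that $B$ \emph{has comparison} if $T(B)\ne\emptyset$ and $x\lesssim y$ whenever $x,y\in B_+$ satisfy $d_\tau(x)<d_\tau(y)$ for all $\tau\in T(B)$.

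The continuous function $f_\ep$ is $0$ on $[0,\ep/2]$, $1$ on $[\ep,\infty)$ and linear in between. We abbreviate ``completely positive contractive'' to c.p.c.
\end{df}

\begin{df}\label{Dblock}
A \emph{building block} is a \CA
\[
D=A(F,E,\beta_0,\beta_1)=\{(f,a)\in C([0,1],E)\oplus F: f(0)=\beta_0(a),\ f(1)=\beta_1(a)\},
\]
where $F$ and $E$ are finite dimensional and $\beta_0,\beta_1:F\to E$ are homomorphisms. Put $\pi_e(f,a)=a$, and extend $\pi_e$ unitally to $\tilde D$. Let $\beta_i^j$ be the component of $\beta_i$ in the $j$-th simple summand of $E$. The following facts are standard.
\begin{itemize}
\item[(B1)] By the six-term sequence, $\pi_e$ identifies $K_0(D)$ with the kernel of $\beta_{0*}-\beta_{1*}:K_0(F)\to K_0(E)$, and $K_1(D)$ is the cokernel.
\item[(B2)] If $p\in M_N(F)$ is a projection, $k\le N$ and $[p]-[1_k]\in K_0(D)$, then $p=\pi_e(e)$ for a projection $e\in 1_k+M_N(D)$. Indeed, the projections $\beta_i(p-1_k)+1_k$, $i=0,1$, have equal ranks, so a path of projections joins them.
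\item[(B3)] Cuntz subequivalence over $\tilde D$ is determined by comparing ranks in all irreducible representations (Section 4.2 of \cite{APS}). Hence $D$ has comparison, and two projections over $\tilde D$ are equivalent if their images over $F\oplus\C$ are.
\item[(B4)] $D$ is semiprojective \cite{ELP}.
\end{itemize}
As in \cite{GL3}, ${\cal C}_0$ consists of the building blocks with $K_0(D)_+=\{0\}$, $K_1(D)=0$ and $\lambda_s(D)>0$. Here $\lambda_s(D)$ is the least of the normalized traces of the projections $\beta_i^j(1_F)$. This class is closed under passing to matrix algebras.
\end{df}

\begin{df}[Definition 2.13 of \cite{GL3}]\label{DD}
A non-unital simple \CA\ $A$ is in ${\cal D}$ if there are a strictly positive element $a\in A$ of norm one and $\mathfrak f\in(0,1)$ with the following property. For every finite ${\cal F}\subset A$, $\ep>0$ and $b\in A_+\setminus\{0\}$, there are a \SCA\ $D\subset A$ in ${\cal C}_0$ and ${\cal F}$-$\ep$-multiplicative c.p.c.\ maps $\phi:A\to A$ and $\psi:A\to D$ such that $\phi(A)\perp D$ and
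\begin{align}
&\|x-\phi(x)-\psi(x)\|<\ep\quad\text{for all }x\in{\cal F}\cup\{a\},\label{D1}\\
&c\lesssim b\quad\text{for a strictly positive element $c$ of }\overline{\phi(A)A\phi(A)},\label{D2}\\
&t(f_{1/4}(\psi(a)))\ge\mathfrak f\quad\text{for all }t\in T(D).\label{D3}
\end{align}
(In \cite{GL3}, $D$ may also be a full hereditary \SCA\ of an algebra in ${\cal C}_0$. We do not need this freedom.) A separable simple stably projectionless \CA\ $A$ has \emph{generalized tracial rank one} if $\overline{eAe}\in{\cal D}$ for some nonzero positive $e$ in the Pedersen ideal ${\rm Ped}(A)$.
\end{df}

\begin{df}\label{Dadm}
We call a \CA\ \emph{admissible} if it is separable, simple, amenable, ${\cal Z}$-stable and stably projectionless, has comparison, and has compact tracial state space.

Let $A$ be separable, simple, amenable and stably projectionless, with continuous scale and $T(A)\neq\emptyset$. We need only two consequences of continuous scale: $A$ is algebraically simple (Theorem 3.3 of \cite{L91}), so that its densely defined traces are bounded, and $T(A)$ is compact (Theorem 5.3 of \cite{EGLNp}). If $U$ is an infinite dimensional UHF-algebra, then $A\otimes U$ is admissible. Indeed, it is stably projectionless and ${\cal Z}$-stable \cite{JS}, and it has the same traces as $A$. It has comparison because simple exact ${\cal Z}$-stable algebras have strict comparison by densely defined traces (Section 4 of \cite{R04}, and \cite{H}).
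\end{df}

\begin{df}\label{Dseq}
Let $(B_n)$ be a sequence of \CA s with $T(B_n)\ne\emptyset$. Put
\[
B_\infty=\prod_n B_n\Big/\bigoplus_n B_n,\qquad
J_B=\Big\{x\in B_\infty:\lim_n\sup_{\tau\in T(B_n)}\tau(x_n^*x_n)=0\Big\},
\]
and let $q:B_\infty\to B^\infty:=B_\infty/J_B$ be the quotient map. Here and below, $(x_n)$ is a sequence representing $x$, chosen positive if $x$ is. A single algebra $B$ is regarded as a constant sequence, and then $B\subset B_\infty$.

A homomorphism $\theta:S\to B^\infty$ is \emph{large} if
\[
\liminf_n\inf_{\tau\in T(B_n)}\tau(\theta(s)_n)>0\quad\text{for all }s\in S_+\setminus\{0\}.
\]
Such a $\theta$ is injective, so $C_\theta:=q^{-1}(\theta(S))$ is an extension
\[
0\to J_B\to C_\theta\xrightarrow{\ \pi\ }S\to0.
\]
For a single algebra $B$, we say that a homomorphism $\theta:S\to B^\infty$ \emph{realizes} a map $\gamma:T(B)\to T(S)$ if $\tau(\theta(s)_n)\to\gamma(\tau)(s)$ uniformly in $\tau\in T(B)$, for each $s\in S$.
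\end{df}

\begin{thm}[\cite{CETW}]\label{Ttr}
Let $S$ and $B$ be separable amenable \CA s, where $B$ is ${\cal Z}$-stable and $T(B)$ is compact and nonempty. Then every continuous affine map $\gamma:T(B)\to T(S)$ is realized by a homomorphism $\theta:S\to B^\infty$. If $\theta'$ also realizes $\gamma$, there are unitaries $u_n\in\tilde B$ such that $(u_n\theta(s)_nu_n^*)$ represents $\theta'(s)$ for all $s\in S$.
\end{thm}

This is Theorem A of \cite{CETW}, combined with three facts from that paper: $B^\infty$ is unital, the limit traces have dense convex hull in $T(B^\infty)$, and the unitaries of $B^\infty$ are exponentials.

\begin{thm}[\cite{EK}; Theorem 2.1 of \cite{Ga}]\label{TEK}
Let $0\to I\to C\to S\to0$ be an extension of separable \CA s, with $I$ stable and $S$ amenable and non-unital. Suppose that $\overline{yIy}$ is stable and full in $I$ for all $y\in C_+\setminus I$. Then the extension is absorbing: its Busby map is conjugate, by a unitary of $M(I)$, to its sum with the Busby map of any split extension of $S$ by $I$.
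\end{thm}

\begin{thm}[2.1 and 2.2 of \cite{HR}]\label{THR}
A separable \CA\ $H$ is stable if, for all $x,e\in H_+$ with $ex=x$ and all $\ep>0$, there is $z\in H$ with $\|z^*z-x\|\le\ep$ and $xz=0$.
\end{thm}

\section{Absorption}

\begin{lem}[cf.\ \cite{S1,S2}]\label{Labs}
Suppose that each $B_n$ has comparison, that $S$ is separable, amenable and non-unital, and that $\theta:S\to B^\infty$ is large. Then every separable subset of $C_\theta$ lies in a separable \SCA\ $C\subset C_\theta$ such that $I=C\cap J_B$ is stable and $0\to I\to C\to S\to0$ is an absorbing extension.
\end{lem}

\begin{proof}
We first show that $x\lesssim y$ in $C_\theta$ for all positive contractions $x\in J_B$ and $y\in C_\theta\setminus J_B$. Represent them by positive contractions. Since $\theta$ is large, there is $c>0$ with $\tau(y_n)\ge2c$ for all large $n$ and all $\tau\in T(B_n)$. Choose positive numbers $\ep_n\to0$ with $\sup_\tau\tau(x_n)\le\ep_n^2$. For large $n$,
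\[
d_\tau((x_n-\ep_n)_+)\le\ep_n<c\le d_\tau((y_n-c)_+)\quad\text{for all }\tau\in T(B_n).
\]
Comparison gives $z_n\in B_n$ with $z_n^*z_n=(x_n-2\ep_n)_+$ and $f_c(y_n)z_n=z_n$. Then $z=(z_n)\in J_B$ and $x=z^*f_c(y)z\lesssim y$.

Let $C_1\subset C_\theta$ be a separable \SCA\ which contains the given subset and maps onto $S$. Given $C_m$, let $x$ and $y$ run through countable dense subsets of $(C_m\cap J_B)_+$ and $(C_m)_+$, and let $\dt$ run through the positive rationals. Choose a separable \SCA\ $C_{m+1}\supset C_m$ of $C_\theta$ in which $x\lesssim(y-\dt)_+$ whenever $(y-\dt)_+\notin J_B$. Put $C=\overline{\bigcup_m C_m}$. Then $I=\overline{\bigcup_m(C_m\cap J_B)}$, and by approximation
\begin{equation}\label{dom}
x\lesssim y\text{ in }C\quad\text{for all }x\in I_+\text{ and }y\in C_+\setminus I.
\end{equation}

Fix $y\in C_+\setminus I$ and put $H=\overline{yIy}=I\cap\overline{yCy}$. By \eqref{dom}, $H$ is full in $I$. Let $x,e\in H_+$ with $ex=x$, and let $\ep>0$. The element $y'=(1-e)y(1-e)$ lies in $\overline{yCy}\setminus I$, and $xy'=0$. By \eqref{dom}, there is $z\in C$ with $z^*z=(x-\ep)_+$ and $zz^*\in\overline{y'Cy'}$. Then $z\in H$ and $xz=0$, so $H$ is stable by Theorem \ref{THR}. Taking $y$ strictly positive in $C$ shows that $I$ is stable. Now apply Theorem \ref{TEK}.
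\end{proof}

\begin{lem}[cf.\ \cite{S1,S2}]\label{Llift}
In the setting of Lemma \ref{Labs}, suppose that $S$ satisfies the UCT and that $\pi_*:K_i(C_\theta)\to K_i(S)$ is a split surjection for $i=0,1$. Then $\theta=q\circ\sigma$ for a homomorphism $\sigma:S\to B_\infty$.
\end{lem}

\begin{proof}
A right inverse of $\pi_*$ is specified by countably many elements and relations, since $K_*(S)$ is countable. By continuity of $K$-theory, we may choose $C$ in Lemma \ref{Labs} so large that $K_*(C)\to K_*(S)$ has a right inverse. By the UCT, this is induced by some $\xi\in KK(S,C)$. The product $\xi\cdot[\pi|_C]\in KK(S,S)$ induces the identity on $K$-theory, so it is invertible (23.10.1 of \cite{B}). The class $\partial\in{\rm Ext}(S,I)=KK^1(S,I)$ of the extension satisfies $[\pi|_C]\cdot\partial=0$. Hence $\partial=0$, that is, the sum of the extension with some split extension splits. Being absorbing, the extension itself splits. Let $\sigma:S\to C\subset B_\infty$ be a splitting.
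\end{proof}

The next lemma turns an equality modulo $J_A$ into an estimate in norm.

\begin{lem}\label{Ldom}
Let $A$ be admissible and let $\sigma:A\to A_\infty$ be a homomorphism with $\sigma(a)-a\in J_A$ for all $a\in A$. For every $k\ge1$, finite ${\cal F}\subset A$ and $\ep>0$, there is a $(k+1)\times k$ matrix $v$ over $\widetilde{A_\infty}$ such that $v^*v=1_k$ and
\[
\|(a\otimes1_{k+1})v-v(\sigma(a)\otimes1_k)\|<\ep\quad\text{for all }a\in{\cal F}.
\]
\end{lem}

\begin{proof}
The canonical map $A\to A^\infty$ is large, because $A$ is simple and $T(A)$ is compact. Take $C$ and $I$ from Lemma \ref{Labs} with $A\cup\sigma(A)\subset C$, and let $C$ act on $I$ by multipliers. Choose isometries $s_1,s_2,\ldots\in M(I)$ with $\sum_j s_js_j^*=1$ strictly, and put $\lambda(a)=\sum_j s_j\sigma(a)s_j^*$. The extension absorbs the split extension defined by $\lambda$. So there is an isometry $w\in M(I)$ with $aw-w\lambda(a)\in I$ for all $a\in A$. The isometries $w_j=ws_j$ have orthogonal ranges, and
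\[
\|aw_j-w_j\sigma(a)\|=\|(aw-w\lambda(a))s_j\|\to0\quad\text{as }j\to\infty.
\]
Put $\dt=\ep/4k$. After discarding finitely many $w_j$, we have $\|aw_j-w_j\sigma(a)\|<\dt$ for all $j$ and all $a\in{\cal F}$. From an approximate unit of $I$ which is quasicentral in $C$, choose a positive contraction $e$ such that
\[
(1-e)^{1/2}(a-\sigma(a)),\qquad[a,(1-e)^{1/2}],\qquad[\sigma(a),e^{1/2}]
\]
all have norm less than $\dt$ for $a\in{\cal F}$. Define
\[
v=\begin{pmatrix}
(1-e)^{1/2}&&\\
&\ddots&\\
&&(1-e)^{1/2}\\
w_1e^{1/2}&\cdots&w_ke^{1/2}
\end{pmatrix}.
\]
The last row has entries in $I\subset A_\infty$, and $v^*v=1_k$. For $a\in{\cal F}$, the matrix $(a\otimes1_{k+1})v-v(\sigma(a)\otimes1_k)$ has at most $2k$ nonzero entries, each of norm less than $2\dt$.
\end{proof}

\section{Building blocks}

\begin{lem}\label{Lblock}
Let $F$ be a finite dimensional \CA\ and let $\eta>0$. Let $G\subset K_0(F)$ be a subgroup such that $K_0(F)/G$ is torsion free and $[1_F]\notin G$. Then there are building blocks $X\subset D=A(F,E,\beta_0,\beta_1)$, with the same quotient map $\pi_e$ onto $F$, such that:
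\begin{enumerate}
\item[{\rm(1)}] $K_0(X)=K_0(D)=G$, $K_1(D)=0$, $\lambda_s(D)>0$, $D$ is non-unital, and $\beta_0$ is unital and injective;
\item[{\rm(2)}] for each $t\in T(D)$ there is $t'\in T(F)$ with $|t(x)-t'(\pi_e(x))|\le\eta\|x\|$ for all $x\in X$;
\item[{\rm(3)}] every nonzero homomorphism from $D$ to a stably projectionless \CA\ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K_0(F)=\Z^r$ and $u=[1_F]$. The image of $u$ in the free abelian group $\Z^r/G$ is $mg_1$, with $m\ge1$ and $g_1$ primitive. Extend $g_1$ to a basis $g_1,\ldots,g_l$. Adding a large multiple of $mg_1$ to $g_2,\ldots,g_l$, we may assume that each $g_j$ with $j\ge2$ is the image of some $y_j\in\Z^r$ with strictly positive coordinates. Put $y_1=u$.

In this basis, write the quotient map $\Z^r\to\Z^l$ as $b_0-b_1$, where $b_0$ and $b_1$ are matrices of strictly positive integers. Then $b_0u-b_1u=(m,0,\ldots,0)$. Put $N_j=(b_0u)_j$ and $E'=\bigoplus_jM_{N_j}$. There are homomorphisms $\alpha_i:F\to E'$ with multiplicity matrices $b_i$; the map $\alpha_0$ is unital and $\alpha_1$ is not. Choose a unital homomorphism $\lambda:F\to M_R$ with $R\ge2N_j/\eta$ for all $j$. Put
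\[
E=\bigoplus_jM_{N_j+R},\qquad\beta_i^j=\alpha_i^j\oplus\lambda,
\]
and embed $X=A(F,E',\alpha_0,\alpha_1)$ in $D$ by $((f_j)_j,a)\mapsto((f_j\oplus\lambda(a))_j,a)$. Then (1) follows from the construction and (B1).

If $t$ is the normalized trace at an interior point of one of the $l$ intervals, then (2) holds with $t'=\tr\circ\lambda$. Every $t\in T(D)$ is an average of such traces and of traces which factor through $\pi_e$. This proves (2).

For (3), let $h$ be a non-injective homomorphism from $D$ to a stably projectionless \CA. The ideal $C_0((0,1),E)$ is essential, because $\beta_0$ is injective. So $\ker h$ contains $C_0(O,M_{N_j+R})$ for some $j$ and some open interval $O\subset(0,1)$. Let $p\in M_N(F)$ be a projection of class $y_j$. For $j'\ne j$, the projections $\beta_0^{j'}(p)$ and $\beta_1^{j'}(p)$ have the same rank; join them by a path of projections. Join $\beta_0^j(p)$ to $\beta_1^j(p)$ by a path which is linear on $O$ and constant on either side of $O$. This defines $x\in M_N(D)_+$ with $h(x-x^2)=0$. Thus $h(x)$ is a projection, so $h(x)=0$. But $x$ is nonzero in every irreducible representation, hence full. Therefore $h=0$.
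\end{proof}

\begin{lem}\label{Lemb}
Let $A$ be admissible and let $F$, $G$ and $D$ be as in Lemma \ref{Lblock}. Let $\gamma:T(A)\to T(F)$ be a continuous affine map whose values are faithful. Suppose that, for each $g\in G$, the function $\tau\mapsto\gamma(\tau)(g)$ lies in $\rho_A(K_0(A))$. Then, for every finite ${\cal G}\subset D$ and $\ep>0$, there is an injective homomorphism $h:D\to A$ such that
\[
|\tau(h(x))-\gamma(\tau)(\pi_e(x))|<\ep\quad\text{for all }x\in{\cal G}\text{ and }\tau\in T(A).
\]
In particular, $D$ is stably projectionless, so $D\in{\cal C}_0$.
\end{lem}

\begin{proof}
Fix a faithful tracial state $t$ of $E$. Choose $\dt>0$ such that $2\dt\|x\|<\ep$ for $x\in{\cal G}$ and, using compactness, such that $\gamma(\tau)\ge\dt\,t\circ\beta_0$ for all $\tau$. Define
\[
\gamma'(\tau)(f,a)=\gamma(\tau)(a)-\dt\,t(\beta_0(a))+\dt\int_0^1t(f(s))\,ds.
\]
Since $\beta_0$ is unital and injective, $\gamma'(\tau)$ is a faithful tracial state of $D$. It is within $2\dt$ of $\gamma(\tau)\circ\pi_e$ in norm. The two traces agree on $K_0(D)$, because $t$ is constant along a path of projections. By Theorem \ref{Ttr}, $\gamma'$ is realized by a homomorphism $\theta:D\to A^\infty$. It is large, by faithfulness and compactness.

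Let $g=[e]-[1_k]\in K_0(D)$, and choose $g'=[e']-[1_{k'}]\in K_0(A)$ with $\rho_A(g')(\tau)=\gamma(\tau)(g)$ for all $\tau$. Extend $\theta$ and $q|_A$ unitally. For a suitable $N$, the projections $\theta(e)\oplus1_{k'}$ and $q(e')\oplus1_k$ define two unital homomorphisms $\C^2\to M_N(A^\infty)=M_N(A)^\infty$ which realize the same map on traces. They are unitarily equivalent by Theorem \ref{Ttr}, so $\theta_*(g)=q_*(g')$. By naturality, the boundary map $K_0(D)\to K_1(J_A)$ of the extension $C_\theta$ vanishes. Hence $K_0(C_\theta)\to K_0(D)$ is onto.

Now $K_0(D)$ is free, $K_1(D)=0$, and $D$ satisfies the UCT because it is of type I. So Lemma \ref{Llift} lifts $\theta$ to $A_\infty$. By (B4), this lift is represented by homomorphisms $h_n:D\to A$. For large $n$, $h_n$ is nonzero and satisfies the required estimate. It is injective by Lemma \ref{Lblock}(3).
\end{proof}

\section{Reduction}

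\begin{NN}\label{AF}
Let $A$ be admissible. Then $\Delta=T(A)$ is a metrizable Choquet simplex. Put $G=\rho_A(K_0(A))$ and choose a countable dense subgroup $G^1\subset\Aff(\Delta)$ containing $1$. Order $G\oplus G^1$ by declaring a nonzero $(g,f)$ positive when $g+f$ is strictly positive. This is a simple dimension group with order unit $(0,1)$ and state space $\Delta$ (see \cite{EHS} and Chapter 14 of \cite{Go}). Hence there is a unital simple infinite dimensional AF-algebra $F$ with
\[
K_0(F)=G\oplus G^1,\quad[1_F]=(0,1),\quad T(F)=\Delta,\quad\rho_F(g,f)=g+f.
\]
It is ${\cal Z}$-stable \cite{JS}. We regard $G$ as the subgroup $G\oplus0$ of $K_0(F)$, and each $\tau\in\Delta$ as a trace on both $A$ and $F$. Fix a dense sequence $(a_i)$ in $A$.

For an increasing sequence $(F_n)$ of unital finite dimensional \SCA s of $F$ with dense union, we write $P$ for the algebra $B^\infty$ of Definition \ref{Dseq} with $B_n=F_n$. Eventually constant sequences give a unital homomorphism $\iota:F\to P$.
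\end{NN}

\begin{lem}\label{LAF}
In \ref{AF}, $K_1(P)=0$ and $K_0(P)$ is divisible. Moreover, $(F_n)$ can be chosen so that there is a homomorphism $\theta_0:A\to P$ with the following properties:
\begin{enumerate}
\item[{\rm(1)}] $\tau(\theta_0(a)_n)\to\tau(a)$ uniformly in $\tau\in\Delta$, for each $a\in A$;
\item[{\rm(2)}] $\liminf_n\inf_{t\in T(F_n)}t(\theta_0(a)_n)\ge\min_{\tau\in\Delta}\tau(a)$ for each $a\in A_+$;
\item[{\rm(3)}] $\theta_{0*}=\iota_*\circ\rho_A$ on $K_0(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Unitaries and projections in $M_N(P)$ lift to sequences of unitaries and projections in $M_N(F_n)$, by polar decomposition and by taking spectral projections. So every unitary is an exponential, and $K_1(P)=0$. From a lift of a projection we may remove subprojections whose traces tend uniformly to zero. The smallest matrix size in $F_n$ tends to infinity, so in this way all ranks can be made divisible by a given integer. Thus $K_0(P)$ is divisible. In the same way, if projections $p,p'\in M_N(P)$ satisfy
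\begin{equation}\label{eqtr}
\sup_{t\in T(F_n)}|t(p_n)-t(p'_n)|\to0,
\end{equation}
then they have lifts with equal ranks, and so they are equivalent.

By Theorem \ref{Ttr}, some homomorphism $A\to F^\infty$ realizes $\id_\Delta$. By the Choi--Effros theorem, it is represented by c.p.c.\ maps $\Theta_n:A\to F$. Choose $F_0\subset F_1\subset\cdots$ successively, so large that $\Theta_n(a_1),\ldots,\Theta_n(a_n)$ are within $1/n$ of $F_{n-1}$ and
\begin{equation}\label{near}
\text{for each $t\in T(F_n)$ there is $\tau\in\Delta$ with }\|(t-\tau)|_{F_{n-1}}\|<1/n.
\end{equation}
The latter is possible because tracial states on subalgebras increasing to $F$ cluster only at tracial states of $F$. Composing with conditional expectations, we may assume that $\Theta_n(A)\subset F_{n-1}$. By \eqref{near}, the sequence $(\Theta_n)$ then defines a homomorphism $\theta_0:A\to P$ satisfying (1) and (2).

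Let $x=[e]-[1_k]\in K_0(A)$, and write $\rho_A(x)=[p]-[1_{k'}]$ in $K_0(F)$, where $p$ is a projection over some $F_m$. Then $\tau(e)+k'=\tau(p)+k$ for all $\tau\in\Delta$. Extend $\theta_0$ unitally. By (1) and \eqref{near}, the projections $\theta_0(e)\oplus1_{k'}$ and $\iota(p)\oplus1_k$ satisfy \eqref{eqtr}. This gives (3).
\end{proof}

\begin{thm}\label{Tfac}
Let $A$ be admissible and satisfy the UCT. Then there are \SCA s $D_n\subset A$ in ${\cal C}_0$ and c.p.c.\ maps $\sigma_n:A\to D_n$ which define a homomorphism $\sigma:A\to A_\infty$ such that $\sigma(a)-a\in J_A$ for all $a\in A$, and
\begin{equation}\label{lower}
\liminf_n\inf_{t\in T(D_n)}t(\sigma_n(a))\ge\min_{\tau\in T(A)}\tau(a)\quad\text{for all }a\in A_+.
\end{equation}
\end{thm}

\begin{proof}
Take $F_n$, $P$ and $\theta_0$ from Lemma \ref{LAF}. Let $G_n\subset K_0(F_n)$ be the preimage of $G$. Then $K_0(F_n)/G_n$ embeds in $G^1$, and $[1_{F_n}]\notin G_n$. Lemma \ref{Lblock}, with $\eta=1/n$, gives $X_n\subset D_n$. The maps $\pi_e$ induce a surjection $r:X_\infty\to P$. By Lemma \ref{Lblock}(2), $\ker r\subset J_D$, so there is a homomorphism $j:P\to D^\infty$ with $j\circ r=q|_{X_\infty}$. Put
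\[
\theta=j\circ\theta_0:A\to D^\infty.
\]
By Lemmas \ref{Lblock}(2) and \ref{LAF}(2), the inequality \eqref{lower} holds with $\theta(a)_n$ in place of $\sigma_n(a)$. In particular, $\theta$ is large. We now check the $K$-theoretic hypothesis of Lemma \ref{Llift}.

First, there is a homomorphism $\kappa:G\to K_0(X_\infty)$ with $r_*\circ\kappa=\iota_*|_G$. To define it, write $g\in G$ as $[p]-[1_k]$, with $p\in M_N(F_m)$ and $k\le N$. For $n\ge m$, this difference lies in $G_n=K_0(X_n)$. By (B2), $p$ lifts to a projection $e_n\in1_k+M_N(X_n)$. Put $\kappa(g)=[(e_n)]-[1_k]$. If $p'$, $k'$ and $e_n'$ are other choices, then $e_n\oplus1_{k'}$ and $e'_n\oplus1_k$ are equivalent for all large $n$ by (B3), in matrices of a fixed size. So the two classes agree in $K_0(\prod\tilde X_n/\bigoplus\tilde X_n)$, which contains $K_0(X_\infty)$ by split exactness. Thus $\kappa$ is well defined, and taking direct sums shows that it is additive.

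Next, let $Y=\{(a,x)\in A\oplus X_\infty:\theta_0(a)=r(x)\}$. Since $r$ is surjective, there is an exact Mayer--Vietoris sequence
\[
K_{1-i}(P)\to K_i(Y)\xrightarrow{\ \mu\ }K_i(A)\oplus K_i(X_\infty)\xrightarrow{\ \theta_{0*}-r_*\ }K_i(P).
\]
By Lemma \ref{LAF}, $\ker\mu$ is divisible, so $\mu$ has a right inverse on its image. This image contains the graph of $\kappa\circ\rho_A$ when $i=0$, and the graph of the zero map when $i=1$. Hence $K_i(Y)\to K_i(A)$ is a split surjection. The map $Y\to A$ factors through $C_\theta$ by $(a,x)\mapsto x$, so $K_i(C_\theta)\to K_i(A)$ is a split surjection too.

By Lemma \ref{Llift} and the Choi--Effros theorem, $\theta$ is represented by c.p.c.\ maps $\sigma_n:A\to D_n$ which are asymptotically multiplicative in norm. They satisfy \eqref{lower}. For $\tau\in\Delta$ we have $\tau\circ\pi_e\in T(D_n)$, so Lemma \ref{LAF}(1) gives
\[
\sup_{\tau\in\Delta}|\tau(\pi_e(\sigma_n(a)))-\tau(a)|\to0\quad\text{for all }a\in A.
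\]

By the definition of $G_n$, Lemma \ref{Lemb} applies to $D_n$ with $\gamma(\tau)=\tau|_{F_n}$. It shows that $D_n\in{\cal C}_0$, and it gives embeddings $h_n:D_n\to A$ with
\[
|\tau(h_n(\sigma_n(a_i)))-\tau(\pi_e(\sigma_n(a_i)))|<1/n\quad\text{for all }i\le n\text{ and }\tau\in\Delta.
\]
Thus the homomorphism $A\to A^\infty$ defined by $(h_n\circ\sigma_n)$ realizes $\id_\Delta$, as does $q|_A$. By Theorem \ref{Ttr}, the two become equal after each $h_n$ is conjugated by a unitary of $\tilde A$. Identify $D_n$ with $h_n(D_n)$.
\end{proof}

\begin{thm}[Theorem 6.13 of \cite{GL3}]\label{Tmain}
Suppose that $A$ is a separable simple stably projectionless amenable \CA\ which has continuous scale, has a tracial state, and satisfies the UCT. If $U$ is an infinite dimensional UHF-algebra, then $A\otimes U\in{\cal D}$.
\end{thm}

\begin{proof}
Let $a\in A$ be strictly positive of norm one. We identify it with $a\otimes1$, which is strictly positive in $A\otimes U$. Put
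\[
\mathfrak f=\tfrac12\min_{\tau\in T(A)}\tau(f_{1/4}(a))>0.
\]
Let ${\cal F}\subset A\otimes U$, $0<\ep<1$ and $b$ be as in Definition \ref{DD}. Write $U$ as an infinite tensor product of matrix algebras. Splitting off finitely many remote factors gives $U=U_0\otimes M_{k+1}$, where $U_0$ is an infinite dimensional UHF-algebra. Put $B=A\otimes U_0$. We can arrange that ${\cal F}$ is as close as we like to $B\otimes1_{k+1}$ and, by compactness, that
\[
1/(k+1)<d_\tau(b)\quad\text{for all }\tau\in T(A\otimes U).
\]
Identify $B$ with $B\otimes1_{k+1}$. Since $\phi$ and $\psi$ will be contractive, we may assume that $a\in{\cal F}={\cal F}^*\subset B$.

The algebra $B$ is admissible and satisfies the UCT. Take $D_n\subset B$ and $\sigma_n:B\to D_n$ from Theorem \ref{Tfac}, and $v$ from Lemma \ref{Ldom} with tolerance $\ep/2$. Represent $v$ by matrices $v_n$ over $\tilde B$. Replacing $v_n$ by $v_n(v_n^*v_n)^{-1/2}$, we have $v_n^*v_n=1_k$ for large $n$. Put
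\[
p=v_nv_n^*\in M_{k+1}(\tilde B),\qquad D=v_nM_k(D_n)v_n^*\subset M_{k+1}(B)=A\otimes U,
\]
and define c.p.c.\ maps on $A\otimes U$ by
\[
\phi(x)=(1-p)x(1-p),\qquad\psi(x)=v_n\big(\sigma_n((\id_B\otimes\tr)(x))\otimes1_k\big)v_n^*,
\]
where $\tr$ is the normalized trace of $M_{k+1}$. Then $D\cong M_k(D_n)\in{\cal C}_0$ and $\phi(A\otimes U)\perp D$. We check the remaining conditions for large $n$.

The map $\psi$ is ${\cal F}$-$\ep$-multiplicative because $\sigma_n$ is. By the choice of $v$,
\[
\|xp-\psi(x)\|<\ep/2\quad\text{and}\quad\|px-\psi(x)\|<\ep/2\quad\text{for all }x\in{\cal F}.
\]
Hence $(1-p)xp$ and $px(1-p)$ have norm less than $\ep/2$, so $\phi$ is ${\cal F}$-$\ep$-multiplicative. Also $x-\phi(x)-\psi(x)=(px-\psi(x))+(1-p)xp$, which gives \eqref{D1}.

If $c\in(1-p)(A\otimes U)(1-p)$ is positive and $\tau\in T(B)$, then
\[
d_{\tau\otimes\tr}(c)\le(\tau\otimes\tr)(1-p)=1/(k+1)<d_{\tau\otimes\tr}(b).
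\]
Since $A\otimes U$ has comparison, \eqref{D2} follows.

Finally, $\|f_{1/4}(\sigma_n(a))-\sigma_n(f_{1/4}(a))\|\to0$. By \eqref{lower}, for large $n$ we have $t(f_{1/4}(\sigma_n(a)))\ge\mathfrak f$ for all $t\in T(D_n)$. The isomorphism $D\cong M_k(D_n)$ carries $\psi(a)$ to $\sigma_n(a)\otimes1_k$, so this is \eqref{D3}.
\end{proof}

\begin{cor}
If $A$ is a separable simple stably projectionless amenable \CA\ satisfying the UCT, then $A\otimes U$ has generalized tracial rank one for every infinite dimensional UHF-algebra $U$.
\end{cor}

\begin{proof}
By 5.2 of \cite{EGLNp}, some nonzero hereditary \SCA\ $A_0=\overline{eAe}$ has continuous scale. It is algebraically simple, so $e\in{\rm Ped}(A)$ and $e\otimes1\in{\rm Ped}(A\otimes U)$. Being exact and stably projectionless, $A_0$ has a nonzero densely defined trace \cite{BC,H}, and this trace is bounded. It satisfies the UCT because it is stably isomorphic to $A$. By Theorem \ref{Tmain}, $A_0\otimes U\in{\cal D}$, and this is the hereditary \SCA\ of $A\otimes U$ generated by $e\otimes1$.
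\end{proof}

\end{document}
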